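\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,hyperref}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\Col}{\mathit{Col}}

\title{$2$-stack pushall sorting, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sorting with two stacks in series is called pushall when the whole input is read before anything is output.
In 2013, Pierrot and Rossin gave an optimal $\mathcal O(n^2)$ algorithm describing all pushall sortings of a permutation of size $n$.
It rests on a long case study, which shows that a $\ominus$-indecomposable permutation has at most $9n+2$ valid colorings.
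In this article we replace the case study by a short induction: adding one suitably chosen point creates at most two new colorings.
We obtain a self-contained proof of their theorem, with the sharp bound $2n$ in place of $9n+2$.
\end{abstract}

\section{Introduction}

Sorting with a stack goes back to Knuth \cite{Knuth68}, who later asked what can be done with several stacks in series \cite{Knuth73}.
Here we consider two stacks, $H$ and $V$.
A permutation $\sigma=\sigma_1\ldots\sigma_n$ is read from left to right, and three moves are available:
\begin{enumerate}
\item[$\rho$:] the next input element goes onto $H$;
\item[$\lambda$:] the top element of $H$ goes onto $V$;
\item[$\mu$:] the top element of $V$ goes to the output.
\end{enumerate}
A \emph{sorting} of $\sigma$ is a word in these moves whose output is $1\,2\ldots n$.
It is a \emph{pushall sorting} if every $\rho$ comes before every $\mu$.

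One stack sorts exactly the permutations avoiding $231$ \cite{Knuth68}, but two stacks are much harder to understand.
The sortable permutations cannot be described by finitely many forbidden patterns \cite{Murphy02},
and the complexity of recognizing them stayed open for forty years.
Pierrot and Rossin finally gave a polynomial algorithm \cite{PR14}, built on their study of pushall sortings \cite{PR13}.
For related open problems, see \cite{Vatter26}.

In \cite{PR13}, pushall sortings are encoded by red and green colorings of the permutation, called valid colorings.
The main result there (Theorem~4.4, with its consequences Proposition~4.8 and Theorem~4.9) says that
a $\ominus$-indecomposable permutation of size $n$ has at most $9n+2$ valid colorings, and that they can be listed in optimal time $\mathcal O(n^2)$.
Hence quadratic time suffices to describe all pushall sortings of any permutation, and to decide whether there is one.
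The proof classifies valid colorings by their extremal two-colored increasing pairs.
Eight deduction rules lead to thirteen shapes, which are then reduced to nine families with one parameter each.
We know of no other proof.

We prove the same result, with $2n$ in place of $9n+2$, without classifying the colorings.
Our main observation is that, in all but at most two valid colorings of a $\ominus$-indecomposable permutation,
the color of the rightmost point can be read off the colors of two fixed other points.
By symmetry the same holds for the lowest point.
One of these two extreme points can always be removed without losing indecomposability, and both the bound and the algorithm follow by induction.

\bigskip
We identify $\sigma$ with its \emph{diagram}, the set of points $(i,\sigma_i)$, where $i$ is the \emph{position} and $\sigma_i$ the \emph{value}.
A subset of the diagram is regarded as a permutation too, since only the relative order of the coordinates matters.
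The words \emph{left} and \emph{right} compare positions only, the words \emph{above} and \emph{below} compare values only, and all comparisons are strict.
We write $a\prec b$ when $b$ is both to the right of $a$ and above $a$.

A \emph{$\ominus$-prefix} of $\sigma$ is a nonempty proper subset $A$ such that every point of $A$ is to the left of and above every point of $\sigma\setminus A$.
If there is none, $\sigma$ is \emph{$\ominus$-indecomposable}.
Cutting $\sigma$ after each of its $\ominus$-prefixes gives its \emph{$\ominus$-decomposition} $\sigma=\ominus[\pi_1,\ldots,\pi_k]$ into $\ominus$-indecomposable \emph{blocks}.
This takes linear time, because a block ends at position $i$ exactly when $\min(\sigma_1,\ldots,\sigma_i)=n-i+1$.

Section~\ref{sec:coloring} translates sortings into colorings.
Its results are due to Pierrot and Rossin, and we include proofs so that nothing has to be taken from \cite{PR13}.
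Section~\ref{sec:point} contains the new argument, and Section~\ref{sec:algo} deduces the main results, Theorems~\ref{thm:indec} and~\ref{thm:general}.
Section~\ref{sec:conclusion} lists two questions.

\section{Pushall sortings and colorings}\label{sec:coloring}

\subsection{Valid colorings}

A \emph{coloring} of $\sigma$ makes each point red ($R$) or green ($G$).

\begin{defn}\label{def:valid}
A coloring is \emph{valid} if it satisfies the two conditions below.
\begin{itemize}
\item[\textup{(G)}] If $a\prec b$ are both green, every point between them in position is green and above $a$.
\item[\textup{(R)}] If $a\prec b$ are both red, every point between them in value is red and to the left of $b$.
\end{itemize}
The set of valid colorings of $\sigma$ is denoted $\Col(\sigma)$.
\end{defn}

This is Definition~3.1 of \cite{PR13}, with the four forbidden patterns grouped in pairs.
Indeed (G) forbids a green $213$ and a red point positioned inside a green $12$,
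while (R) forbids a red $132$ and a green point whose value lies inside a red $12$.
Clearly a valid coloring stays valid when points are removed.

\begin{rem}\label{rem:mirror}
The \emph{mirror image} $(\sigma^*,c^*)$ of a permutation $\sigma$ with a coloring $c$ is obtained by applying
$(i,j)\mapsto(n+1-j,\,n+1-i)$ to the points and exchanging the two colors.
This involution exchanges ``left'' with ``above'' and ``right'' with ``below''.
Hence it preserves $\ominus$-indecomposability, exchanges the rightmost point with the lowest one, and exchanges \textup{(G)} with \textup{(R)}.
\end{rem}

\begin{prop}\label{prop:product}
A coloring of $\ominus[\pi_1,\ldots,\pi_k]$ is valid if and only if its restriction to each block is valid.
\end{prop}

\begin{proof}
Two points $a\prec b$ lie in the same block, and so does every point between them in position or in value.
\end{proof}

\subsection{Stack configurations}

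Every pushall sorting can be written, possibly in several ways, as $uv$ with $u\in\{\rho,\lambda\}^*$ and $v\in\{\lambda,\mu\}^*$.
We call such a pair $(u,v)$ a \emph{split sorting}.
After $u$, all elements are in the stacks.
The \emph{coloring of $(u,v)$} makes those of $H$ red and those of $V$ green.

\begin{defn}
For a coloring $c$, let $\Conf(c)$ be the configuration in which, from bottom to top,
$H$ holds the red elements by increasing position and $V$ holds the green elements by decreasing value.
\end{defn}

If $(u,v)$ has coloring $c$, then $u$ leads to $\Conf(c)$.
Indeed $H$ always holds its elements in the order they were read, and the elements of $V$ will be output from top to bottom.

\begin{lem}\label{lem:load}
Let $c$ be a coloring of $\sigma$.
At most one word $u\in\{\rho,\lambda\}^*$ leads from the input $\sigma$ to $\Conf(c)$, and it exists if and only if $c$ satisfies \textup{(G)}.
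In linear time we can compute $u$ or find that it does not exist.
\end{lem}

\begin{proof}
Suppose that $u$ exists.
Let $a\prec b$ be green and let $y$ be between them in position.
Since $b$ enters $V$ before $a$, the element $a$ is still in $H$ when $y$ is read.
So $y$ also enters $V$ before $a$, which means that $y$ is green and larger than $a$. This proves (G).

Next, $u$ has to obey the following rule.
\begin{quote}
If $H$ has a green top $h$, perform $\lambda$, unless the next input element exists, is green and is larger than $h$.
In all other cases perform $\rho$, or stop if the input is empty.
\end{quote}
Indeed a red element never leaves $H$, and a green top $h$ cannot leave $H$ while a larger green element is unread.
Moreover an element pushed onto $h$ enters $V$ before $h$, so it must be green and larger than $h$.
Hence $u$ is unique.

Now run the rule for an arbitrary coloring $c$.
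In $H$, only a larger green element is ever pushed onto a green one, so the green elements of $H$ are on top of the red ones and increase upwards.
The rule therefore stops, after at most $2n$ moves, with the red elements in $H$ and the green ones in $V$.
It has reached $\Conf(c)$ exactly when $V$ is decreasing, which gives the linear test.

Finally assume (G), and suppose that the rule moves some $a$ to $V$ before a larger green element $b$.
At that moment $a$ is the largest green element of $H$, so $b$ is unread and $a\prec b$.
The next input element is $b$ or lies between $a$ and $b$ in position, so it is green and larger than $a$.
But then the rule does not move $a$, a contradiction.
\end{proof}

The second half of a sorting needs no separate study, thanks to the well-known time-reversal symmetry of stacks in series.

\begin{prop}\label{prop:bijection}
Taking the coloring is a bijection from the split sortings of $\sigma$ to $\Col(\sigma)$.
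In linear time we can test whether a coloring is valid and, if it is, compute its split sorting.
\end{prop}

\begin{proof}
A split sorting with coloring $c$ consists of a word $u$ as in Lemma~\ref{lem:load} and a word $v\in\{\lambda,\mu\}^*$ emptying $\Conf(c)$ in increasing order.
Play $v$ backwards.
The elements are then read by decreasing value and pushed onto $V$, and some of them move on to $H$.
At the end $V$ holds the green ones in the order they were read, and $H$ holds the red ones by increasing position.
The mirror image exchanges decreasing value with increasing position, and red with green.
So, once the names of the stacks are exchanged, the words $v$ correspond exactly to the words leading from the input $\sigma^*$ to $\Conf(c^*)$.
Since $c^*$ satisfies (G) if and only if $c$ satisfies (R), it remains to apply Lemma~\ref{lem:load} to $c$ and to $c^*$.
\end{proof}

\section{Removing one point}\label{sec:point}

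In this section $\sigma$ is $\ominus$-indecomposable of size $n\geq2$.
We denote by $x$ its rightmost point and by $m$ its lowest point.
They are distinct, as otherwise $\sigma\setminus\{x\}$ would be a $\ominus$-prefix.

\subsection{Choosing the point}

Up to symmetry, the next lemma is Proposition~7 of Linusson and Verkama \cite{LV24}, who used it to count permutations avoiding $1324$.

\begin{lem}\label{lem:remove}
At least one of $\sigma\setminus\{x\}$ and $\sigma\setminus\{m\}$ is $\ominus$-indecomposable.
\end{lem}

\begin{proof}
Suppose that $A$ is a $\ominus$-prefix of $\sigma\setminus\{x\}$ and $B$ is a $\ominus$-prefix of $\sigma\setminus\{m\}$.
A $\ominus$-prefix contains neither the lowest nor the rightmost point, so $m\notin A$ and $x\notin B$.
Thus $A$ and $B$ are both initial segments of $\sigma\setminus\{x,m\}$ read from left to right, and one contains the other.
If $A\subseteq B$, then $x$ is below and to the right of all points of $A$, so $A$ is a $\ominus$-prefix of $\sigma$.
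If $B\subseteq A$, then $m$ is below and to the right of all points of $B$, so $B$ is a $\ominus$-prefix of $\sigma$.
Both are impossible.
\end{proof}

\subsection{The color of the rightmost point}

Let $z$ be the rightmost of the points below $x$. Then either $z=m$ or $m\prec z\prec x$.

\begin{defn}\label{def:default}
Given the colors of $m$ and $z$, the \emph{default color} of $x$ is green if $m$ is red and $z$ is green, and red otherwise.
\end{defn}

We now describe the only two colorings that can be valid without giving $x$ its default color.
Let $g_0=x$, and as long as $g_i$ is not the highest point, let $g_{i+1}$ be the rightmost point above $g_i$.
These points are the right-to-left maxima of $\sigma$: every point above $g_i$ is to the left of $g_i$.
Let \emph{strip $i$} be the set of points above $g_i$ but not above $g_{i+1}$, and let $a_i$ be the leftmost point not above $g_i$.
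The strips partition the points above $x$.

\begin{defn}\label{def:exceptional}
For $\varepsilon\in\{R,G\}$, the \emph{exceptional coloring} $E_\varepsilon(\sigma)$ is defined as follows (see Figure~\ref{fig:exceptional}):
\begin{itemize}
\item the point $x$ is green;
\item a point below $x$ is red if it is to the left of $m$, and has color $\varepsilon$ otherwise;
\item a point of strip $i$ is red if it is to the left of $a_i$, and green otherwise.
\end{itemize}
\end{defn}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=.55]
\fill[red!20] (0.5,0.5) rectangle (6.5,4.5);
\fill[black!10] (6.5,0.5) rectangle (10.5,4.5);
\fill[red!20] (0.5,5.5) rectangle (4,8.5);
\fill[green!20] (4,5.5) rectangle (10.5,8.5);
\fill[red!20] (0.5,8.5) rectangle (2,10.5);
\fill[green!20] (2,8.5) rectangle (10.5,10.5);
\draw (0.5,0.5) rectangle (10.5,10.5);
\foreach \h in {4.5,5.5,8.5} \draw (0.5,\h) -- (10.5,\h);
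\draw[dashed] (4,3) -- (4,8.5);
\draw[dashed] (2,6) -- (2,10.5);
\foreach \p/\q in {1/9,2/6,4/3} \fill[red!60!black] (\p,\q) circle (.16);
\foreach \p/\q in {3/10,5/7,6/8,10/5} \fill[green!50!black] (\p,\q) circle (.16);
\foreach \p/\q in {7/1,8/2,9/4} \fill (\p,\q) circle (.16);
\node[left] at (10,5) {\small $x=g_0$};
\node[right] at (6,8) {\small $g_1$};
\node[right] at (3,10) {\small $g_2$};
\node[right] at (4,3) {\small $a_0$};
\node[right] at (2,6) {\small $a_1$};
\node[right] at (7,1) {\small $m$};
\node[right] at (9,4) {\small $z$};
\node at (2,2) {$R$};
\node at (1.2,7.3) {$R$};
\node at (1.2,9.9) {$R$};
\node at (8.7,7) {$G$};
\node at (8.7,9.5) {$G$};
\node at (9.5,2) {$\varepsilon$};
\node[right] at (10.6,7) {\small strip $0$};
\node[right] at (10.6,9.5) {\small strip $1$};
\end{tikzpicture}
\caption{The coloring $E_\varepsilon(\sigma)$ for $\sigma=9\ 6\ 10\ 3\ 7\ 8\ 1\ 2\ 4\ 5$.}\label{fig:exceptional}
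\end{center}
\end{figure}

In $E_\varepsilon(\sigma)$ both $m$ and $z$ have color $\varepsilon$.
So the two exceptional colorings are distinct, and neither gives $x$ its default color. They need not be valid.
They can be computed in linear time: a scan from right to left finds $z$ and the $g_i$,
and a scan from bottom to top, remembering the leftmost point seen so far, finds the $a_i$ and assigns the colors.

\begin{prop}\label{prop:key}
A valid coloring of $\sigma$ either gives $x$ its default color or is one of $E_R(\sigma)$ and $E_G(\sigma)$.
\end{prop}

\begin{proof}
Suppose first that $m$ and $z$ have different colors.
Then $m\prec z\prec x$, so by (G) or (R) the point $x$ cannot have the color of $m$.
It has the color of $z$, which is its default color.
Hence, if $x$ does not have its default color, then $m$ and $z$ have a common color $\varepsilon$ and $x$ is green.
We show that the coloring is then $E_\varepsilon(\sigma)$.

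\smallskip\noindent\emph{Points below $x$.}
Let $y$ be a point below $x$ other than $m$ and $z$, so that $y\prec x$.
If $y$ is to the left of $m$, it is red, since otherwise (G) applied to $y\prec x$ would put $m$ above $y$.
If $y$ is to the right of $m$, then $m,y,z,x$ appear in this order from left to right.
By (G), if $m$ is green then so is $y$, and if $y$ is green then so is $z$.
As $m$ and $z$ both have color $\varepsilon$, so does $y$.

\smallskip\noindent\emph{Points above $x$.}
We treat the strips from bottom to top.
Assuming that $g_i$ is green, as $g_0$ is, we show that strip $i$ is colored as claimed and that $g_{i+1}$ is green.

Let $y$ be a point of strip $i$ to the right of $a_i$.
As $y$ is to the left of $g_i$, the points $a_i,y,g_i$ form a pattern $132$.
Suppose that $y$ is red.
If $a_i$ is green then (G) fails for $a_i\prec g_i$, and if $a_i$ is red then (R) fails for $a_i\prec y$.
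So $y$ is green.

This applies to $y=g_{i+1}$.
Indeed, if $g_{i+1}$ were to the left of $a_i$, the points above $g_i$ would form a $\ominus$-prefix of $\sigma$.
So $g_{i+1}$ is green.

Finally let $y$ be a point of strip $i$ to the left of $a_i$.
Then $y,a_i,g_{i+1}$ form a pattern $213$.
If $y$ were green, (G) would fail for $y\prec g_{i+1}$. So $y$ is red.
\end{proof}

\begin{rem}\label{rem:lowest}
Applied to $\sigma^*$, Proposition~\ref{prop:key} becomes a statement about the lowest point of $\sigma$.
Let $z'$ be the lowest of the points to the right of $m$.
The \emph{default color} of $m$ is red if $x$ is green and $z'$ is red, and green otherwise.
A valid coloring of $\sigma$ either gives $m$ its default color or is one of $E_R(\sigma^*)^*$ and $E_G(\sigma^*)^*$.
These two colorings are distinct, and neither gives $m$ its default color.
\end{rem}

\section{A quadratic algorithm}\label{sec:algo}

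\subsection{$\ominus$-indecomposable permutations}

Algorithm~\ref{algo:candidates} builds a list of colorings, adding two for each point.
It never tests validity, which is checked only once the list is complete.

\medskip
\begin{algorithm}[H]
\KwData{a $\ominus$-indecomposable permutation $\sigma$, with rightmost point $x$ and lowest point $m$}
\KwResult{a list of $2|\sigma|$ colorings containing $\Col(\sigma)$}
\uIf{$|\sigma|=1$}{
  $L\leftarrow$ the two colorings of $\sigma$\;
}
\uElseIf{$\sigma\setminus\{x\}$ is $\ominus$-indecomposable}{
  $L\leftarrow \mathrm{Candidates}(\sigma\setminus\{x\})$\;
  extend each coloring of $L$ by giving $x$ its default color\;
  append $E_R(\sigma)$ and $E_G(\sigma)$ to $L$\;
}
\Else{
  $L\leftarrow \mathrm{Candidates}(\sigma\setminus\{m\})$\;
  extend each coloring of $L$ by giving $m$ its default color\;
  append $E_R(\sigma^*)^*$ and $E_G(\sigma^*)^*$ to $L$\;
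}
\Return{$L$}\;
\caption{Candidates$(\sigma)$}\label{algo:candidates}
\end{algorithm}

\begin{prop}\label{prop:candidates}
Let $\sigma$ be $\ominus$-indecomposable of size $n$.
Algorithm~\ref{algo:candidates} returns $2n$ distinct colorings of $\sigma$, including all the valid ones, in time $\mathcal O(n^2)$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
By Lemma~\ref{lem:remove}, the recursive call is made on a $\ominus$-indecomposable permutation.
So it returns $2n-2$ distinct colorings, among which is the restriction of any valid coloring $c$ of $\sigma$.
By Proposition~\ref{prop:key} or Remark~\ref{rem:lowest}, either $c$ is the default extension of its restriction or $c$ is one of the two appended colorings.
These two differ from each other and from every default extension, so the list has $2n$ distinct members.

For the running time, store each coloring in an array of length $n$, indexed by the positions in the original permutation, and extend it in place.
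There are $n$ calls.
Each spends time $\mathcal O(n)$ to renumber its points, choose the point to remove, find $z$ or $z'$, and build two new arrays.
It also extends fewer than $2n$ colorings, and each extension reads two entries and writes one.
The total is $\mathcal O(n^2)$.
\end{proof}

For example, with $\sigma=2413$ the algorithm removes the values $1$, $3$ and $4$, in this order.
The successive lists are the columns below, where colors are written by increasing position.
\begin{center}
\begin{tabular}{c|c|c|c|l}
$2$ & $2\,4$ & $2\,4\,3$ & $2\,4\,1\,3$ & final test\\ \hline
$R$ & $RR$ & $RRR$ & $RRGR$ & violates (R)\\
$G$ & $GR$ & $GRR$ & $GRGR$ & valid\\
    & $RG$ & $RGR$ & $RGGR$ & valid\\
    & $GG$ & $GGR$ & $GGGR$ & valid\\
    &      & $RGG$ & $RGGG$ & valid\\
    &      & $GGG$ & $GGGG$ & violates (G)\\
    &      &       & $RGRR$ & valid\\
    &      &       & $RGRG$ & valid
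\end{tabular}
\end{center}

\begin{thm}\label{thm:indec}
If $\sigma$ is $\ominus$-indecomposable of size $n$, then $|\Col(\sigma)|\leq 2n$, and $\Col(\sigma)$ can be listed in time $\mathcal O(n^2)$.
Both bounds are optimal.
\end{thm}

\begin{proof}
Run Algorithm~\ref{algo:candidates}, and test each of the $2n$ colorings in linear time by Proposition~\ref{prop:bijection}.

For optimality we use the identity, as in \cite[Proposition~4.5]{PR13}. It is $\ominus$-indecomposable.
For this permutation, (G) and (R) say that no point lies between two points of the other color,
that is, the color changes at most once from left to right.
There are exactly $2n$ such colorings, and writing them down takes $2n^2$ symbols.
\end{proof}

\subsection{Arbitrary permutations}

\begin{thm}\label{thm:general}
Given a permutation $\sigma$ of size $n$, we can compute in time $\mathcal O(n^2)$ its $\ominus$-decomposition $\ominus[\pi_1,\ldots,\pi_k]$
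and the lists $\Col(\pi_1),\ldots,\Col(\pi_k)$, which contain at most $2n$ colorings in total.
The split sortings of $\sigma$ are in bijection with $\Col(\pi_1)\times\cdots\times\Col(\pi_k)$, and each is recovered from its $k$-tuple in linear time.
In particular, these lists describe all pushall sortings of $\sigma$, and the existence of a pushall sorting can be decided in time $\mathcal O(n^2)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:indec} to each block, noting that $\sum_i 2|\pi_i|=2n$ and $\sum_i|\pi_i|^2\leq n^2$.
The bijection is given by Propositions~\ref{prop:product} and~\ref{prop:bijection}.
Thus $\sigma$ has a pushall sorting exactly when none of the lists is empty.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemma~\ref{lem:remove} and Proposition~\ref{prop:key} take the place of Sections~3.2 to~4.1 of \cite{PR13}.
One idea from those sections remains: our treatment of the strips is a form of the propagation of colors towards the upper left found in \cite[Theorem~3.13]{PR13}.
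Starting that propagation from the rightmost point leaves no central region to analyze, and the induction accounts for all the other colorings.

Two questions seem natural.
First, optimality here and in \cite{PR13} refers to writing out the colorings, and gives no quadratic lower bound for the decision problem.
Can pushall sortability be decided in linear time?
Second, can removing one point at a time also simplify the algorithm of \cite{PR14} for unrestricted sorting with two stacks in series?

\end{document}
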